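\documentclass[a4paper,oneside,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\bC{\mathbb C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\n{\noindent}
\DeclareMathOperator{\Capa}{cap}

\begin{document}
\centerline{\Large\bf A proof by slicing of the sharp lower bound}
\vskip2mm
\centerline{\Large\bf for the log canonical threshold}
\vskip1cm

\n
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} We give a short proof of the inequality
$c(\varphi)\ge\sum_{j=0}^{n-1}e_j(\varphi)/e_{j+1}(\varphi)$ of Demailly and
Pham. Here $c(\varphi)$ is the log canonical threshold at $0$ of a
plurisubharmonic function $\varphi$, and $e_j(\varphi)$ is the Lelong number of
$(dd^c\varphi)^j$ at~$0$. The proof applies directly to every function in the
domain of definition of the Monge-Amp\`ere operator. Fubini's theorem bounds the
volume of a sublevel set of $\varphi$ in terms of the capacities of its slices
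along a flag, and the numbers $e_j(\varphi)$ bound these capacities on average
over all flags. No $L^2$ extension theorem, semicontinuity of thresholds or
degeneration to monomial ideals is needed.

\vskip0.5cm
\n Keywords and Phrases: log canonical threshold, Lelong number,
Monge-Amp\`ere capacity, slicing.

\section{Notation and main result}

\n
Throughout, $d^c=\frac{i}{2\pi}(\overline\partial-\partial)$, and ``psh'' stands
for plurisubharmonic. We write $V$ for Lebesgue measure, $B(z,r)$ for open balls
in $\bC^n$, and $B_r=B(0,r)$, $B=B_1$. In the variable $\zeta\in\bC^n$, set
$$\beta=\tfrac12\,dd^c|\zeta|^2,\qquad \alpha_z=dd^c\log|\zeta-z|.$$

\n{\bf Definition 1.1.} {\it For a bounded hyperconvex domain
$\Omega\subset\bC^n$, let $\cP(\Omega)$ be the set of bounded psh functions
tending to $0$ at $\partial\Omega$. The classes of Cegrell {\rm[Ce04]} are as
follows.
\begin{itemize}
\item[\rm(a)] $\cE_0(\Omega)$ consists of the $u\in\cP(\Omega)$ with
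$\int_\Omega(dd^cu)^n<+\infty$.
\item[\rm(b)] $\cF(\Omega)$ consists of the psh limits of decreasing sequences
$u_k\in\cE_0(\Omega)$ with $\sup_k\int_\Omega(dd^cu_k)^n<+\infty$.
\item[\rm(c)] $\cE(\Omega)$ consists of the psh functions that agree on each
compact subset with some element of $\cF(\Omega)$.
\end{itemize}
For any open set $\Omega$, we denote by $\widetilde\cE(\Omega)$ the set of psh
functions that are locally the sum of a function of class $\cE$ and a smooth
function.}
\medskip

\n
Let $\varphi\in\widetilde\cE(\Omega)$ and $0\in\Omega$. The invariants to be
compared are the log canonical threshold
$$c(\varphi)=\sup\big\{c>0:\ e^{-2c\varphi}\text{ is integrable near }0\big\}
\leqno(1.2)$$
and the Lelong numbers
$$e_j(\varphi)=\int_{\{0\}}(dd^c\varphi)^j\wedge\alpha_0^{n-j}
=\lim_{r\to0}\frac1{r^{2(n-j)}}\int_{\overline B_r}(dd^c\varphi)^j\wedge\beta^{n-j}.
\leqno(1.3)$$
In particular $e_0(\varphi)=1$. We prove the main theorem of [DH14] in its full
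generality.
\medskip

\n{\bf Theorem 1.4} (Demailly and Pham){\bf.} {\it Let
$\varphi\in\widetilde\cE(\Omega)$, $0\in\Omega$. If $e_1(\varphi)=0$, then
$c(\varphi)=+\infty$. If $e_1(\varphi)>0$, then all the $e_j(\varphi)$ are
positive and
$$c(\varphi)\ge\frac{1}{e_1(\varphi)}+\frac{e_1(\varphi)}{e_2(\varphi)}+\ldots+
\frac{e_{n-1}(\varphi)}{e_n(\varphi)}.$$}

\n{\bf Remark 1.5.} As observed in [DH14], equality holds for
$\max_j a_j\log|z_j|$ with all $a_j>0$. The theorem contains both Skoda's bound
$c(\varphi)\ge1/e_1(\varphi)$ [Sko72] and the bound
$c(\varphi)\ge n/e_n(\varphi)^{1/n}$ of [dFEM04], [Dem09].

The proof in [DH14] first passes to Bergman kernel approximations of $\varphi$,
which rest on the Ohsawa-Takegoshi theorem. It then degenerates the resulting
ideals to monomial ones, using Hilbert-Samuel multiplicities and the
semicontinuity theorem of [DK01], and concludes with Kiselman's formula for toric
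thresholds. The later treatments of ideals in [BA15] and [Ba26], and the
refinement in [Hi23], also draw on commutative algebra. None of these results or
tools is used below.
\medskip

\n{\bf Remark 1.6.} The closest antecedent of our argument is the analytic proof
of the weaker bound $c(\varphi)\ge n/e_n(\varphi)^{1/n}$ by \AA hag, Cegrell,
Ko\l odziej, Pham and Zeriahi [ACKPZ09]. Three ideas come from that paper: the
capacity of a slice is bounded by an energy, this energy is controlled by a
logarithmic potential in the transversal variable, and a truncated Green function
localizes the mass. Integral estimates for capacities of slices also appear there
(Proposition~6.2). Their induction retains only the mass of top degree. The new
steps are to keep the ratios of the capacities of all successive slices in a
single integral (Proposition~3.3), and to average over flags (Lemma~3.6). The
averaging also makes any reduction to isolated singularities unnecessary.
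\medskip

\n{\bf (1.7) Standard facts.} Besides the basic continuity and locality
properties of the Monge-Amp\`ere operator, we use the following four facts. In
(A) and (C), $D$ is a ball in $\bC^d$.
\smallskip

\n{\bf(A)} {\it Integration by parts} [Ce04, Theorem 3.2]. Let $T$ be a product
of $d-1$ currents $dd^cw$ with $w$ bounded and psh. If $u\in\cP(D)$ and $v\le0$
is psh, $v\not\equiv-\infty$, then
$$\int_D(-u)\,dd^cv\wedge T\le\int_D(-v)\,dd^cu\wedge T.$$
By symmetry, this is an equality when $v\in\cP(D)$.
\smallskip

\n{\bf(B)} {\it Approximation} [Ce09], [Ce04, Theorem 4.2 and Proposition 5.1].
Each function in $\cF(B)$ is a decreasing limit of functions in
$\cE_0(B)\cap C^\infty(B)$. If $u_{i,k}\in\cE_0(B)$ decreases to $u_i\in\cF(B)$
for $1\le i\le n$, then the measures $dd^cu_{1,k}\wedge\ldots\wedge dd^cu_{n,k}$
have uniformly bounded total mass and converge weakly to
$dd^cu_1\wedge\ldots\wedge dd^cu_n$.
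\smallskip

\n{\bf(C)} {\it Capacity} [BT82]. For a Borel set $E\subset D$, put
$$\Capa(E,D)=\sup\Big\{\int_E(dd^cv)^d:\ v\text{ psh on }D,\ -1\le v\le0\Big\}.$$
By its definition, this is the supremum of the capacities of the compact subsets
of~$E$. Let $E\Subset D$ be open or compact, and let $h_E$ be the upper
regularization of $\sup\{v\text{ psh}:v\le0,\ v|_E\le-1\}$. Then $h_E\in\cP(D)$,
and $(dd^ch_E)^d$ is supported in $\overline E$ with total mass
$\Capa(E,D)<+\infty$. If $E$ is open, then $h_E=-1$ on $E$.
\smallskip

\n{\bf(D)} {\it The formulas of Crofton and Lelong} [Dem12, Chap.~III, \S5 and
\S7]. Let $T$ be a smooth closed positive $(j,j)$-form on $B$, $1\le j\le n$. If
$\chi\ge0$ is continuous and $B(z,r)\Subset B$, then
\begin{align*}
\int_{U(n)}\Big(\int_{B\cap(z+U\bC^j)}\chi\,T\Big)dU
&=\int_B\chi\,T\wedge\alpha_z^{n-j},\\
\int_{B(z,r)}T\wedge\alpha_z^{n-j}
&=\frac1{r^{2(n-j)}}\int_{B(z,r)}T\wedge\beta^{n-j}.
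\end{align*}
Here $dU$ is the Haar probability measure, and $\bC^j$ is the span of the first
$j$ coordinate vectors.

\section{Log convexity of the Lelong numbers}

\n{\bf (2.1) Normalization.} Near $0$, write $\varphi=u+v$ with $u$ of class
$\cE$ and $v$ smooth. Clearly $c(\varphi)=c(u)$. Also $e_j(\varphi)=e_j(u)$,
because for $i<j$ the current $(dd^cu)^i\wedge(dd^cv)^{j-i}$ has mass
$O(r^{2(n-i)})$ on $B_r$ and does not contribute to (1.3). Since the class $\cE$
is local [Bl06], a dilation gives $u\in\cE(B)$, and then $u$ agrees near $0$ with
an element of $\cF(B)$.

We therefore assume from now on that $\varphi\in\cF(B)$, and we write
$e_j=e_j(\varphi)$. We fix functions $\varphi_k\in\cE_0(B)\cap C^\infty(B)$
decreasing to $\varphi$. For $0<\delta<1$ we set
$$g_\delta(\zeta)=\max\Big(\frac{\log|\zeta|}{|\log\delta|},\,-1\Big)\in\cE_0(B).$$
Thus $g_\delta=-1$ on $B_\delta$, and $-g_\delta$ decreases to the indicator
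function of $\{0\}$ as $\delta\to0$.

The next statement is [DH14, Lemma 2.1], whose argument goes back to [Ce04]. We
include the proof.
\medskip

\n{\bf Lemma 2.2.} {\it For $1\le j\le n-1$ we have $e_j^2\le e_{j-1}e_{j+1}$.}
\medskip

\n{\it Proof.} Let $\psi_k\in\cE_0(B)\cap C^\infty(B)$ decrease to $\log|\zeta|$,
and put
$$I_i=\int_B(-g_\delta)(dd^c\varphi_k)^i\wedge(dd^c\psi_k)^{n-i},\qquad
T=(dd^c\varphi_k)^{j-1}\wedge(dd^c\psi_k)^{n-j-1}.$$
For real $a$ and $w=a\varphi_k+\psi_k$, fact (A) applied to each term gives
$$a^2I_{j+1}+2aI_j+I_{j-1}=\int_B(-g_\delta)(dd^cw)^2\wedge T
=\int_B(-w)\,dd^cw\wedge dd^cg_\delta\wedge T,$$
all masses being finite by (B). The last integral is nonnegative. Indeed, if
$\theta$ is smooth, nondecreasing and zero near $0$, then $\theta(w)$ has compact
support, so that
$$\int_B-\theta(w)\,dd^cw\wedge dd^cg_\delta\wedge T
=\int_B\theta'(w)\,dw\wedge d^cw\wedge dd^cg_\delta\wedge T\ge0,$$
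and we can let $\theta$ tend uniformly to the identity. Hence
$I_j^2\le I_{j-1}I_{j+1}$. Since $g_\delta$ is continuous and vanishes on
$\partial B$, (B) shows that $I_i$ tends to
$\int_B(-g_\delta)(dd^c\varphi)^i\wedge\alpha_0^{n-i}$ as $k\to\infty$. This in
turn tends to $e_i$ as $\delta\to0$.\qed

\section{Proof of the main theorem}

\n
Both of our capacity estimates come from the following weighted form of
[ACKPZ09, Lemma~2.2].
\medskip

\n{\bf Lemma 3.1.} {\it Let $E$ be an open subset of a ball $D\subset\bC^d$. If
$u,g\in\cP(D)$ are both $\le-1$ on $E$, then
$$\Capa(E,D)\le\int_D(-g)(dd^cu)^d.$$}

\n{\it Proof.} Let $K\subset E$ be compact and $h=h_K$. By (C) we have $u\le h$
and $\Capa(K,D)\le\int_D(-g)(dd^ch)^d$. For
$T=(dd^ch)^i\wedge(dd^cu)^{d-1-i}$, fact (A) gives
\begin{align*}
\int_D(-g)\,dd^ch\wedge T&=\int_D(-h)\,dd^cg\wedge T\\
&\le\int_D(-u)\,dd^cg\wedge T=\int_D(-g)\,dd^cu\wedge T.
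\end{align*}
So the $d$ factors $dd^ch$ can be replaced by $dd^cu$, one at a time, without
decreasing the integral. Now take the supremum over $K$.\qed
\medskip

\n{\bf (3.2) Volume and capacities along a flag.}
\smallskip

\n
Let $D\subset\bC^d$ be a ball and let $E\Subset D$ be open. For $z\in E$ and
$U\in U(d)$, define $C_0(z,U)=1$ and
$$C_j(z,U)=\Capa\big(E\cap(z+U\bC^j),\,D\cap(z+U\bC^j)\big),\qquad1\le j\le d.$$
These numbers are finite, and they are positive because the slices of $E$ through
$z$ are open and nonempty. They are also lower semicontinuous in $(z,U)$, hence
measurable. To see this, identify $D\cap(z+U\bC^j)$ with the unit ball of $\bC^j$
by a similarity depending continuously on $(z,U)$. Capacities are unchanged, and
a compact subset of one slice of $E$ is then contained in all nearby slices.
\medskip

\n{\bf Proposition 3.3.} {\it Suppose that $D$ has center $0$ and radius at
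most $1$. For every $U\in U(d)$ and $0<\gamma<1$,
$$\int_E\exp\Big(2\gamma\sum_{j=1}^d\frac{C_{j-1}(z,U)}{C_j(z,U)}\Big)dV(z)
\le\Big(\frac{4\pi}{1-\gamma}\Big)^d.$$}

\n{\it Proof.} We may assume that $U$ is the identity and $E\ne\emptyset$. Let
$E'$ be the projection of $E$ to the last coordinate. For $t\in E'$, let $E_t$
and $D_t$ be the slices of $E$ and $D$ by $\{\zeta_d=t\}$. The function
$C_d=\Capa(E,D)$ is constant, and $C_{d-1}=C_{d-1}(t)$ depends only on $t=z_d$.
On $E_t$, the functions $C_0,\ldots,C_{d-1}$ are those attached to the pair
$(E_t,D_t)$. By Fubini's theorem and induction on $d$, it is enough to prove, for
every $d\ge1$, that
$$\int_{E'}\exp\big(2\gamma\,C_{d-1}(t)/C_d\big)\,dV(t)\le\frac{4\pi}{1-\gamma}.
\leqno(3.4)$$

Put $h=h_E$ and $v=\log(|\zeta_d-t|/2)\le0$. By the Lelong-Poincar\'e formula,
$dd^cv\wedge(dd^ch)^{d-1}$ is the Monge-Amp\`ere measure of $h|_{D_t}$. (This is
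clear for smooth functions and extends to $h$ by decreasing regularization, see
[Dem12, Chap.~III, \S4].) Applying Lemma~3.1 on $D_t$ with $u=g=h|_{D_t}$, and
then (A), we obtain
$$C_{d-1}(t)\le\int_D(-h)\,dd^cv\wedge(dd^ch)^{d-1}
\le\int_D\log\frac2{|\zeta_d-t|}\,(dd^ch)^d.$$
For $d=1$ the first inequality simply reads $1\le-h(t)$. By (C),
$\mu=(dd^ch)^d/C_d$ is a probability measure, so Jensen's inequality yields
$$\exp\big(2\gamma\,C_{d-1}(t)/C_d\big)\le4\int_D|\zeta_d-t|^{-2\gamma}\,d\mu(\zeta).$$
The integral of $|\zeta_d-t|^{-2\gamma}$ over $|t|<1$ is largest when
$\zeta_d=0$, where it equals $\pi/(1-\gamma)$. Integrating in $t$ gives (3.4).\qed
\medskip

\n{\bf (3.5) Mean capacity of the slices of a sublevel set.}
\smallskip

\n
We now take $D=B$ and return to the function $\varphi\in\cF(B)$.
\medskip

\n{\bf Lemma 3.6.} {\it Let $1\le j\le n$ and $m>e_j$. For all sufficiently small
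$\delta>0$ the following holds. If $s>0$ and $E$ is an open set with
$\overline E\subset\{\varphi<-s\}\cap B_\delta$, then
$$s^j\int_{U(n)}C_j(z,U)\,dU\le m\qquad\text{for every }z\in E.$$}

\n{\it Proof.} Put $p=n-j$ and $T_k=(dd^c\varphi_k)^j$. Since
$\beta=dd^c\frac12(|\zeta|^2-1)$, fact (B) shows that the measures
$\sigma_k=T_k\wedge\beta^p$ have total masses bounded by some $M$ and converge
weakly to $\sigma=(dd^c\varphi)^j\wedge\beta^p$. By (1.3) we can fix $r<1/2$ with
$r^{-2p}\sigma(\overline B_r)<m$. Let $\delta<r$.

The open sets $\{\varphi_k<-s\}$ increase to $\{\varphi<-s\}$, so they contain
$\overline E$ for large $k$. Apply Lemma~3.1 on the ball $B\cap(z+U\bC^j)$ with
$u=\varphi_k/s$ and $g=g_\delta$, and average over $U$. Crofton's formula gives
$$s^j\int_{U(n)}C_j(z,U)\,dU\le\int_B(-g_\delta)\,T_k\wedge\alpha_z^p.$$
On $B(z,r)\subset B_{r+\delta}$ we use $-g_\delta\le1$ and Lelong's formula.
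Outside $B(z,r)$ we have $\alpha_z\le r^{-2}\beta$ and $|\zeta|\ge r-\delta$, and
the latter implies $-g_\delta\le\log(r-\delta)/\log\delta$. Since
$\limsup_k\sigma_k(\overline B_{r+\delta})\le\sigma(\overline B_{r+\delta})$,
letting $k\to\infty$ gives
$$s^j\int_{U(n)}C_j(z,U)\,dU\le\frac1{r^{2p}}
\Big(\sigma(\overline B_{r+\delta})+M\,\frac{\log(r-\delta)}{\log\delta}\Big).$$
The right-hand side does not depend on $s$, $E$ or $z$, and it tends to
$r^{-2p}\sigma(\overline B_r)<m$ as $\delta\to0$.\qed
\medskip

\n{\bf (3.7) End of the proof.}
\smallskip

\n
Let $\lambda_1\ge\ldots\ge\lambda_n>0$ satisfy
$$\lambda_1\cdots\lambda_j\,e_j<1,\qquad1\le j\le n.\leqno(3.8)$$
We claim that $c(\varphi)\ge\Lambda:=\lambda_1+\ldots+\lambda_n$.

Choose $\delta$ so small that Lemma~3.6 holds for each $j$ with
$m=(\lambda_1\cdots\lambda_j)^{-1}$. For $s$, $E$ and $z$ as in that lemma, set
$$y_j=\lambda_1\cdots\lambda_j\,s^j\,C_j(z,U),\qquad y_0=1,\qquad\lambda_{n+1}=0.$$
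Then $\int y_j\,dU\le1$. The following summation by parts takes the place of the
monotonicity statement [DH14, Lemma 3.1]. Using $\log x\le x-1$ twice, we find
\begin{align*}
\frac1s\sum_{j=1}^n\frac{C_{j-1}}{C_j}=\sum_{j=1}^n\lambda_j\frac{y_{j-1}}{y_j}
&\ge\sum_{j=1}^n\lambda_j(1+\log y_{j-1}-\log y_j)\\
&=\Lambda-\sum_{j=1}^n(\lambda_j-\lambda_{j+1})\log y_j\\
&\ge\Lambda+\sum_{j=1}^n(\lambda_j-\lambda_{j+1})(1-y_j).
\end{align*}
Thus, at every $z\in E$, the mean of $\sum C_{j-1}/C_j$ over $U(n)$ is at least
$\Lambda s$. For $0<\gamma<1$, Jensen's inequality and Proposition~3.3 now give
$$V(E)\,e^{2\gamma\Lambda s}\le\int_{U(n)}\int_E
\exp\Big(2\gamma\sum_{j=1}^n\frac{C_{j-1}}{C_j}\Big)dV\,dU
\le\Big(\frac{4\pi}{1-\gamma}\Big)^n.$$
Letting $E$ exhaust the open set $\{\varphi<-s\}\cap B_\delta$, we get
$$V\big(\{\varphi<-s\}\cap B_\delta\big)\le
\Big(\frac{4\pi}{1-\gamma}\Big)^ne^{-2\gamma\Lambda s}\qquad\text{for all }s>0.$$
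Hence $e^{-2c\varphi}$ is integrable on $B_\delta$ whenever $c<\gamma\Lambda$.
The claim follows as $\gamma\to1$.

If $e_1=0$, then (3.8) holds with $\lambda_1$ arbitrarily large and
$\lambda_2=\ldots=\lambda_n$ small enough, so $c(\varphi)=+\infty$. If $e_1>0$,
Lemma~2.2 shows that all the $e_j$ are positive and that $e_{j-1}/e_j$ is
nonincreasing in $j$. We may then take $\lambda_j=\tau\,e_{j-1}/e_j$ with
$0<\tau<1$, since the left-hand side of (3.8) equals $\tau^j$. Letting
$\tau\to1$ proves Theorem~1.4.\qed

\begin{thebibliography}{ACKPZ09}

\bibitem[ACKPZ09]{ACKPZ09} P.\ \AA hag, U.\ Cegrell, S.\ Ko\l odziej,
H.H.\ Pham and A.\ Zeriahi, {\it Partial pluricomplex energy and integrability
exponents of plurisubharmonic functions}, Adv.\ Math.\ {\bf222} (2009),
2036--2058; arXiv:0804.3954.

\bibitem[Ba26]{Ba26} B.\ Baily, {\it Homogeneous ideals with minimal singularity
thresholds}, arXiv:2603.08698.

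\bibitem[BT82]{BT82} E.\ Bedford and B.A.\ Taylor, {\it A new capacity for
plurisubharmonic functions}, Acta Math.\ {\bf149} (1982), 1--40.

\bibitem[BA15]{BA15} C.\ Bivi\`a-Ausina, {\it Log canonical threshold and
diagonal ideals}, arXiv:1502.05163.

\bibitem[Bl06]{Bl06} Z.\ B\l ocki, {\it The domain of definition of the complex
Monge-Amp\`ere operator}, Amer.\ J.\ Math.\ {\bf128} (2006), 519--530.

\bibitem[Ce04]{Ce04} U.\ Cegrell, {\it The general definition of the complex
Monge-Amp\`ere operator}, Ann.\ Inst.\ Fourier {\bf54} (2004), 159--179.

\bibitem[Ce09]{Ce09} U.\ Cegrell, {\it Approximation of plurisubharmonic
functions in hyperconvex domains}, in: Complex Analysis and Digital Geometry,
Acta Universitatis Upsaliensis, 2009, 125--129.

\bibitem[dFEM04]{dFEM04} T.\ de Fernex, L.\ Ein and M.\ Musta\c{t}\u{a},
{\it Multiplicities and log canonical threshold}, J.\ Algebraic Geom.\ {\bf13}
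(2004), 603--615.

\bibitem[Dem09]{Dem09} J.-P.\ Demailly, {\it Estimates on Monge-Amp\`ere
operators derived from a local algebra inequality}, in: Complex Analysis and
Digital Geometry, Acta Universitatis Upsaliensis, 2009.

\bibitem[Dem12]{Dem12} J.-P.\ Demailly, {\it Complex Analytic and Differential
Geometry}, online book, Institut Fourier, Grenoble, 2012.

\bibitem[DK01]{DK01} J.-P.\ Demailly and J.\ Koll\'ar, {\it Semi-continuity of
complex singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) {\bf34} (2001), 525--556.

\bibitem[DH14]{DH14} J.-P.\ Demailly and H.H.\ Pham, {\it A sharp lower bound for
the log canonical threshold}, Acta Math.\ {\bf212} (2014), 1--9;
arXiv:1201.4086.

\bibitem[Hi23]{Hi23} H.H.\ Pham, {\it Singularity invariants of plurisubharmonic
functions and complex spaces}, arXiv:2304.02238.

\bibitem[Sko72]{Sko72} H.\ Skoda, {\it Sous-ensembles analytiques d'ordre fini ou
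infini dans $\bC^n$}, Bull.\ Soc.\ Math.\ France {\bf100} (1972), 353--408.

\end{thebibliography}
\end{document}
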